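\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\uW}{\underline{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
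\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\et}{{\text{\'et}}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\dz}{\dlog\zeta^{\Aone}}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}
\pagestyle{plain}
\title{Rationality and functional equation for the quadratically enriched zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\Aone$-logarithmic zeta function of Bilu, Ho, Srinivasan, Vogt and Wickelgren is rational for every endomorphism of every smooth projective variety over a finite, local or global field. More generally, this holds over all fields of characteristic $2$ and all fields of virtual $2$-cohomological dimension at most $3$. A denominator is given by \'etale cohomology, the cohomology of the real points, and roots of unity, and the series becomes dlog rational after iterating the endomorphism. For Frobenius we prove a functional equation. Over the remaining fields we obtain rationality modulo the torsion in the fourth power of the fundamental ideal, and we show that a counterexample would contradict the finite generation conjecture for Chow groups.
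\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\varphi$ be an endomorphism of a smooth projective variety $X$ over a field $k$. Its iterates have Lefschetz numbers
\[
N_m=\sum_i(-1)^i\tr\bigl(\varphi^m\mid H^i_{\et}(X_{\bar k},\Q_\ell)\bigr)\in\Z ,
\]
and the zeta function $\exp(\sum_m N_mt^m/m)$ is rational because \'etale cohomology has finite dimension. When $\varphi$ is a Frobenius morphism, this rationality and the accompanying functional equation are two of the Weil conjectures.

Motivic homotopy theory refines $N_m$ to a virtual bilinear form. The variety $X$ is dualizable in the stable category $\SH(k)$, so $\varphi^m$ has a trace in the endomorphism ring of the unit. By Morel's theorem this ring is the Grothendieck--Witt ring $\GW(k)$; see \cite{Morel,Hoyois}. Throughout, we write
\[
a_m=\Tr(\varphi^m)\in\GW(k).
\]
The rank of $a_m$ is $N_m$.

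\begin{df}[{\cite[Definitions 1.1 and 1.4]{BHSVW}}]
The \defi{$\Aone$-logarithmic zeta function} of $(X,\varphi)$ is
\[
\dz_{X,\varphi}=\sum_{m\ge1}a_mt^{m-1}\in\GW(k)[[t]].
\]
A series in $\GW(k)[[t]]$ is \defi{dlog rational} if it is a finite sum $\sum_jc_jQ_j'/Q_j$ with $c_j\in\GW(k)$ and $Q_j\in1+t\GW(k)[t]$.
\end{df}

We call a series \defi{rational} if its product with some element of $1+t\GW(k)[t]$ is a polynomial. Bilu, Ho, Srinivasan, Vogt and Wickelgren \cite{BHSVW} proved dlog rationality when $X$ has a simple cellular structure, using the cellular $\Aone$-homology of Morel and Sawant \cite{MorelSawant}. They suggested that conjectures about that homology theory might extend their results to all smooth projective varieties, and they asked about a general functional equation. Hu \cite{Hu} then showed that for Frobenius over a finite field the series is always rational, but need not be dlog rational. Liu and Liu \cite{LiuLiu} have studied the $a_m$ as ghost components of a trace in topological restriction homology. As far as we know, rationality for general $(X,\varphi)$ has been open even over $\Q$.

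The purpose of this paper is to prove both statements without any cellularity assumption.

\subsubsection*{Rationality}
Let $I(k)\subset\GW(k)$ be the kernel of the rank. We consider fields satisfying
\begin{equation}\label{eq:star}
\operatorname{char}k=2\qquad\text{or}\qquad I^4(k)\text{ is torsion-free}.\tag{$*$}
\end{equation}
This condition holds whenever $\cd_2k(\sqrt{-1})\le3$. It therefore covers finite, local and global fields, function fields of curves over these, and function fields of real and complex varieties of dimension at most $3$.

Fix a finitely generated subfield $k_0\subset k$ over which $(X,\varphi)$ is defined. Consider the nonzero eigenvalues $\lambda$ of $\varphi$ which have nonzero alternating multiplicity in $H^*_{\et}(X_{\bar k},\Q_\ell)$, or in $H^*(X_\sigma(\R),\Q)$ for some embedding $\sigma\colon k_0\to\R$. There are finitely many, and the product $P(t)=\prod_\lambda(1-\lambda t)$ lies in $\Z[t]$ (Lemma~\ref{lm:characters}).

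\begin{thmintro}\label{ti:rational}
Let $\varphi$ be an endomorphism of a smooth projective variety $X$ over a field $k$ satisfying \eqref{eq:star}.
\begin{enumerate}
\item The series $\dz_{X,\varphi}$ is rational. More precisely, for some $N\ge1$,
\[
(1-t^N)\,P(t)\,\dz_{X,\varphi}\in\GW(k)[t].
\]
\item For some $n\ge1$, the series $\dz_{X,\varphi^n}$ is dlog rational.
\end{enumerate}
Over an arbitrary field, \textup{(1)} holds modulo the torsion subgroup of $I^4(k)$. If $\operatorname{char}k\ne2$, it suffices that $X$ be smooth and proper.
\end{thmintro}

Hu's examples show that the iterate in (2) is needed. The difficulty in the theorem is the torsion of $\GW(k)$. For a number field this torsion is infinite, and it records discriminants and Hasse--Witt invariants, which neither \'etale cohomology nor real points control directly. We control it by the following periodicity theorem, which holds over every field.

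\begin{thmintro}\label{ti:periodic}
Let $\varphi$ be an endomorphism of a smooth projective variety over a field $k$. The sequence $a_m-N_m\in I(k)$ is eventually periodic modulo $I^4(k)$. If $\operatorname{char}k=2$, it is eventually periodic in $I(k)$ itself.
\end{thmintro}

We do not prove rationality unconditionally over fields which fail \eqref{eq:star}. For these we reduce it to a standard conjecture.

\begin{thmintro}\label{ti:chow}
Let $k$ be any field of characteristic not $2$, and let $\varphi$ be an endomorphism of a smooth projective $k$-variety $X$ of dimension $d$. Suppose that the graph of $\varphi$ generates a finite subring of the ring of correspondences $\CH^d(X\times X)/2$. Then $\dz_{X,\varphi}$ is rational, and $\dz_{X,\varphi^n}$ is dlog rational for some $n\ge1$.
\end{thmintro}

The motivic form of the Bass conjecture (see \cite{Kahn}) predicts that Chow groups of smooth varieties over finitely generated fields are finitely generated. Applied over $k_0$, it implies that the hypothesis of Theorem~\ref{ti:chow} always holds. For curves the hypothesis holds by the Mordell--Weil--N\'eron theorem.

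\subsubsection*{The functional equation}
Let $q$ be a power of a prime $p$, and put $q_\epsilon=\sum_{i=1}^q\lra{(-1)^{i-1}}$. This is a unit of $\GW(\F_q)[1/p]$. Write $\chi(X)=\Tr(\mathrm{id}_X)$ for the quadratic Euler characteristic.

\begin{thmintro}\label{ti:functional}
Let $X$ be a smooth proper variety of dimension $d$ over $\F_q$, with Frobenius $\varphi$, and let $Z(t)=t\dz_{X,\varphi}(t)$. As rational functions over $\GW(\F_q)[1/p]$,
\[
Z(t)+\lra{-1}^d\,Z\Bigl(\frac1{q_\epsilon^d\,t}\Bigr)=-\chi(X).
\]
\end{thmintro}

This answers the question in \cite[Remark 8.5]{BHSVW}, where projective spaces of odd dimension are treated.

\subsubsection*{Overview of cohomological techniques}
We use two cohomology theories, each of which detects quadratic forms and has good finiteness properties.

Away from characteristic $2$ we use \'etale cohomology with coefficients in the truncated sphere spectrum $\tau_{\le3}\Sph$. Bachmann's rigidity theorem \cite{Bachmann1,Bachmann2} lets us compute traces there. We show that this theory detects exactly $\GW(k)/I^4(k)$: the quotient $I^n/I^{n+1}$ appears as the multiples of $\eta^n$, where $\eta$ is the topological Hopf map. The relations $\eta^3\ne0$ and $\eta^4=0$ explain the exponent in \eqref{eq:star}. (Their analogues for the algebraic Hopf map in \'etale motivic spectra are studied in \cite{MattisTubach}.) Over a finitely generated ring of definition, the endomorphisms of $X$ in this theory form a ring which is finite modulo $32$. This gives periodicity.

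In characteristic $2$ we use coherent cohomology. By work of Kato \cite{Kato}, the Witt ring $W(k)$ embeds in $k\otimes_{k^2}k$; this ring also governs real topological cyclic homology \cite{DMP}. We show that the embedding is compatible with pushforward. This gives a linear recurrence over $k$, and a bound on poles turns the recurrence into periodicity.

\subsubsection*{Outline of paper}
Section~\ref{sec:prelim} collects background. Sections~\ref{sec:etale} and~\ref{sec:two} prove the two cases of Theorem~\ref{ti:periodic}. Section~\ref{sec:rational} proves Theorems~\ref{ti:rational} and~\ref{ti:chow}, and Section~\ref{sec:functional} proves Theorem~\ref{ti:functional}. Section~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

Varieties are of pure dimension, but need not be connected. We write $Y_+$ for the suspension spectrum of a smooth scheme $Y$, and $\Th_Y\xi$ for the Thom spectrum of a virtual vector bundle $\xi$ on $Y$.

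\subsection{Categorical preliminaries}\label{ss:duality}
Symmetric monoidal functors preserve dualizable objects and traces. In a stable symmetric monoidal $\infty$-category, the trace is additive for endomorphisms of cofiber sequences of dualizable objects \cite{May}.

We use duality in the form given in \cite[Section 3]{Hoyois}. If $X$ is smooth and proper over $S$, then $X_+$ is dualizable in $\SH(S)$, with dual $\Th_X(-T_X)$. Let $\pi_X\colon\one\to\Th_X(-T_X)$ be the dual of $X_+\to\one$. The coevaluation is the composite
\begin{equation}\label{eq:coev}
\one\xrightarrow{\pi_X}\Th_X(-T_X)\xrightarrow{\Delta}\Th_{X\times X}(-p_2^*T_X)=X_+\wedge\Th_X(-T_X).
\end{equation}
For a closed immersion $X\subset Y$ of smooth proper schemes, $\pi_X$ is $\pi_Y$ followed by the Pontryagin--Thom collapse $\Th_Y(-T_Y)\to\Th_X(-T_X)$.

If $\varphi$ has \'etale fixed points, Hoyois's formula \cite[Corollary 1.10]{Hoyois} reads
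\begin{equation}\label{eq:hoyois}
\Tr(\varphi)=\sum_{x\in X^\varphi}\Tr_{\kappa(x)/k}\lra{\det(1-d\varphi_x)}.
\end{equation}

\subsection{On the Grothendieck--Witt ring}
We identify $I(k)$ with the fundamental ideal of $W(k)$. For $\operatorname{char}k\ne2$ we need the following theorems.
\begin{itemize}
\item[(Q1)] An element of $\GW(k)$ is torsion if and only if its rank and its signatures at all orderings of $k$ vanish (Pfister; see \cite[\S31]{EKM}).
\item[(Q2)] The rule $\prod_{i=1}^n(\lra{u_i}-1)\mapsto(u_1)\cdots(u_n)$ defines an isomorphism from $I^n/I^{n+1}$ to $H^n(k,\Z/2)$ (the Milnor conjectures \cite{Voevodsky,OVV}).
\item[(Q3)] If $\cd_2k(\sqrt{-1})<n$, then $I^n(k)$ is torsion-free (by (Q2) and \cite[\S35]{EKM}).
\item[(Q4)] The norm residue map $K_2(k)/2^j\to H^2(k,\mu_{2^j}^{\otimes2})$ is bijective \cite{MerkurjevSuslin}.
\end{itemize}
In characteristic $2$ the group $I(k)$ is killed by $2$ and there are no orderings, so (Q1) remains true. By a \defi{character} of $\GW(k)$ we mean the rank or a signature.

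\subsection{Ranks and real points}

\begin{lm}\label{lm:characters}
Let $X$ be smooth and proper over a finitely generated field $k_0$, with an endomorphism $\varphi$. As $\rho$ runs over the characters of $\GW(k_0)$, only finitely many sequences $(\rho(a_m))_{m\ge1}$ occur. Each has the form $\tr A^m-\tr B^m$ for integer matrices $A$ and $B$. The polynomial $P(t)$ of the introduction lies in $\Z[t]$, and $P(t)\sum_m\rho(a_m)t^{m-1}$ is a polynomial for every $\rho$.
\end{lm}

\begin{proof}
Write $N_m=\sum_\lambda n_\lambda\lambda^m$, where $n_\lambda\ne0$ is the alternating multiplicity of $\lambda\neq 0$. The series $\sum N_mt^{m-1}$ has integer coefficients and is rational over $\Q_\ell$, hence over $\Q$. By Fatou's lemma its reduced denominator lies in $1+t\Z[t]$. So the $\lambda$ are algebraic integers. The residue at $1/\lambda$ is $-n_\lambda$, so $n_\lambda$ is constant on Galois orbits. Companion matrices now give $A$ and $B$.

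Suppose that $k_0$ has characteristic $0$. For $\sigma\colon k_0\to\R$, the signature of $a_m$ at $\sigma$ is the Lefschetz number of $\varphi^m$ on $X_\sigma(\R)$ \cite[Lemma 7.1]{BHSVW}. This has the required form. Spread $(X,\varphi)$ out to a smooth proper family over a smooth affine $\Q$-variety $S$ with function field $k_0$. By Ehresmann's theorem, the real Lefschetz numbers of the fibres are constant on each of the finitely many components of $S(\R)$. So embeddings $\sigma$ give finitely many sequences.

Now take any ordering of $k_0$ and finitely many elements of $k_0^*$. By the Artin--Lang theorem, the points of $S(\R)$ at which these elements have the signs prescribed by the ordering form a nonempty open set. This set is not covered by the countably many proper closed $\Q$-subvarieties of $S$, so it contains an embedding $\sigma$. Thus the signature sequence of the ordering agrees, on any finite set of indices, with one of the finitely many sequences above. It is therefore one of them. The assertions about $P$ follow.
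\end{proof}

\section{\'Etale stable cohomotopy}\label{sec:etale}

In this section $2$ is invertible on all schemes.

\subsection{Definitions and basic properties}
Let $\cD(S)$ be the category of $2$-complete \'etale hypersheaves of spectra on the small \'etale site of $S$.

\begin{tm}[{Bachmann \cite{Bachmann1}, \cite[Theorem 3.1]{Bachmann2}}]\label{tm:rigidity}
The canonical symmetric monoidal functors
\[
\cD(S)\to\SH^{S^1}_{\et}(S)^\wedge_2\to\SH_{\et}(S)^\wedge_2
\]
to the $2$-completed categories of \'etale hyperlocal motivic $S^1$-spectra and $\PP^1$-spectra are equivalences.
\end{tm}

We obtain a symmetric monoidal realization $r\colon\SH(S)\to\cD(S)$, compatible with base change. For $Y$ \'etale over $S$, the object $r(Y_+)$ is the completed suspension spectrum of the sheaf represented by $Y$.

Let $\cR\in\cD(S)$ be the completed constant sheaf on the commutative ring spectrum $\tau_{\le3}\Sph$, and put
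\[
\Pi(S)=\pi_0\Gamma(S,\cR).
\]
This is a commutative $\Z_2$-algebra. The realization gives a ring homomorphism $\GW(k)\to\Pi(k)$, which we also call $r$. The $2$-completed homotopy groups of $\tau_{\le3}\Sph$ are
\[
\pi_0=\Z_2,\qquad\pi_1=\Z/2\cdot\eta,\qquad\pi_2=\Z/2\cdot\eta^2,\qquad\pi_3=\Z/8\cdot\nu,\qquad\eta^3=4\nu.
\]
The Postnikov filtration gives a multiplicative spectral sequence
\[
E_2^{i,j}=H^i(k,\pi_j)\Longrightarrow\pi_{j-i}\Gamma(k,\cR),\qquad d_s\colon E_s^{i,j}\to E_s^{i+s,j+s-1},
\]
where cohomology is continuous. So $\Pi(k)$ has a multiplicative filtration with
\[
\Fil^n/\Fil^{n+1}=E_\infty^{n,n},\qquad\Fil^4=0.
\]
In particular,
\begin{equation}\label{eq:split}
\Pi(k)=\Z_2\oplus\Fil^1,\qquad32\cdot\Fil^1=0.
\end{equation}
Passing to a separable closure shows that the $\Z_2$-component of $r$ is the rank. Hence $r(I^n(k))\subset\Fil^n$.

\subsection{Detecting quadratic forms}
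No differential can hit $E_s^{1,1}$, so $\Fil^1/\Fil^2\subset H^1(k,\pi_1)$. Let $\theta\colon I(k)\to H^1(k,\pi_1)$ be the induced homomorphism.

\begin{lm}\label{lm:symbol}
For $u\in k^*$ we have $\theta(\lra u-1)=(u)\eta$.
\end{lm}

\begin{proof}
Let $L=k[x]/(x^2-u)$. By \eqref{eq:hoyois}, the trace of the identity of $\Spec L$ is the trace form $\lra2+\lra{2u}$. The object $r(\Spec L_+)$ is the pullback of the regular local system $\Sph[C_2]$ on $BC_2$, along the morphism of topoi which classifies the double cover $\Spec L$.

The trace of the identity of this local system is the Kahn--Priddy map $BC_2=B\Sigma_2\to\Omega^\infty\Sph$. It lands in the component of degree $2$, and on fundamental groups it sends the transposition to $\eta$ \cite{KahnPriddy}. Thus it is $2$ plus a class of filtration one, with symbol the generator of $H^1(BC_2,\pi_1)$. Pulling back gives
\[
\theta(\lra2-1)+\theta(\lra{2u}-1)=(u)\eta.
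\]
Taking $u=2$ gives $\theta(\lra2-1)=(2)\eta$. So $\theta(\lra{2u}-1)=(2u)\eta$ for every $u$.
\end{proof}

\begin{pr}\label{pr:detect}
The kernel of $r\colon\GW(k)\to\Pi(k)$ is $I^4(k)$.
\end{pr}

\begin{proof}
We first show that $E_\infty^{n,n}$ is a subgroup of $H^n(k,\pi_n)$ for $n\le3$. A differential with target $E_s^{n,n}$ has source $E_s^{n-s,n-s+1}$, which must be $E_s^{0,1}$ or $E_2^{1,2}$. The group $E_2^{0,1}$ is generated by the permanent cycle $\eta$. By Kummer theory, every element of $E_2^{1,2}$ is a product $(u)\eta\cdot\eta$. This is a permanent cycle by Lemma~\ref{lm:symbol}. So these differentials vanish.

By Lemma~\ref{lm:symbol} and multiplicativity, the map $I^n/I^{n+1}\to E_\infty^{n,n}$ sends $\prod(\lra{u_i}-1)$ to $(u_1)\cdots(u_n)\eta^n$. Under (Q2) it is therefore the map
\[
H^n(k,\Z/2)\to H^n(k,\pi_n)
\]
induced by $\eta^n\colon\Z/2\to\pi_n$. For $n=1,2$ this is bijective.

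For $n=3$ it is induced by the first arrow in $0\to\Z/2\to\Z/8\to\Z/4\to0$. Odd squares are $1$ modulo $8$, so we may identify $\Z/8\to\Z/4$ with $\mu_8^{\otimes2}\to\mu_4^{\otimes2}$. By (Q4) this map is surjective on $H^2$. Hence $H^3(k,\Z/2)\to H^3(k,\Z/8)$ is injective.

For $n=0$ the map is $\Z\to\Z_2$. So $r$ is injective on $I^n/I^{n+1}$ for $0\le n\le3$, and it kills $I^4$ because $\Fil^4=0$.
\end{proof}

\subsection{Endomorphisms and traces}

\begin{pr}\label{pr:finite}
Let $S$ be of finite type over $\Z[1/2]$, and let $E\in\cD(S)$ be dualizable. Let $B$ be the ring of homotopy classes of $\cR$-linear endomorphisms of $E\otimes\cR$. Then $B/32B$ is finite.
\end{pr}

\begin{proof}
We have $B=\pi_0\Gamma(S,E^\vee\otimes E\otimes\cR)$, so $B/32B$ injects into $\pi_0\Gamma(S,E^\vee\otimes E\otimes\cR/32)$. The spectrum $(\tau_{\le3}\Sph)/32$ has finitely many nonzero homotopy groups, each a finite $2$-group. It is therefore a finite iterated extension of shifts of $H\F_2$. So it suffices to show that $E^\vee\otimes E\otimes H\F_2$ has finite cohomology in each degree.

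This object is dualizable in the derived category of \'etale sheaves of $\F_2$-modules. It is thus a perfect complex, so it is bounded with finite locally constant cohomology sheaves. Its direct image on $\Spec\Z[1/2]$ has constructible cohomology sheaves \cite{Deligne}, and constructible $\F_2$-sheaves on $\Spec\Z[1/2]$ have finite cohomology groups \cite[Chapter II]{Milne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:periodic} for $\operatorname{char}k\ne2$]
Here $X$ need only be smooth and proper. Spread $(X,\varphi)$ out to a smooth proper scheme $\cX$ with an endomorphism over $S=\Spec A$, where $A\subset k$ is a finitely generated ring containing $1/2$. Apply Proposition~\ref{pr:finite} to $E=r(\cX_+)$. There are $i>j\ge1$ with $\varphi^i\equiv\varphi^j$ modulo $32B$.

The trace of $\cR$-linear endomorphisms is an additive map $B\to\Pi(S)$. Restricting it to $\Spec k$ gives
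\[
r(a_{m+i})-r(a_{m+j})\in32\,\Pi(k)\qquad\text{for all }m\ge0.
\]
By \eqref{eq:split}, the $\Fil^1$-components of $r(a_{m+i})$ and $r(a_{m+j})$ agree. The $\Fil^1$-component of $r(a_m)$ is $r(a_m-N_m)$. The theorem now follows from Proposition~\ref{pr:detect}.
\end{proof}

\section{Coherent cohomology in characteristic $2$}\label{sec:two}

In this section $k$ is a finitely generated field of characteristic $2$. It suffices to prove Theorem~\ref{ti:periodic} for such fields, since its conclusion is preserved by field extension. Sheaves are taken in the Nisnevich topology.

\subsection{The Witt ring inside a tensor square}
For an $\F_2$-algebra $A$, let $A^2$ be the subring of squares and put $\Lambda(A)=A\otimes_{A^2}A$. We regard this as an $A$-module through the left factor. For a finitely generated field $K$ of characteristic $2$, there is a ring homomorphism
\[
\delta\colon W(K)\to\Lambda(K),\qquad\lra u\mapsto u\otimes u^{-1}=u^{-2}(u\otimes u).
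\]
The only relation which needs checking is $\lra u+\lra v=\lra w+\lra{uvw}$ for $w=u+v$. It follows from the identity $(w\otimes w)(1+\delta\lra{uv})=w^2(\delta\lra u+\delta\lra v)$.

The map $\delta$ is injective, by Kato's theorem. Indeed, let $J$ be the kernel of multiplication $\Lambda(K)\to K$. A $2$-basis of $K$ shows that $J^n/J^{n+1}=\Omega^n_K$. The class of $\delta(1+\lra u)$ in $J/J^2$ is $du/u$. Kato \cite{Kato} proves that the resulting map $I^n/I^{n+1}\to\Omega_K^n$ is injective, and $I^n(K)=0$ for large $n$ because $[K:K^2]$ is finite \cite{Milnor}.

\begin{lm}\label{lm:poles}
Let $A\subset k$ be a smooth $\F_2$-algebra with fraction field $k$. Then $\delta(W(k))\cap\Lambda(A)$ is finite.
\end{lm}

\begin{proof}
Choose a normal projective variety $\overline S$ over $\F_2$ containing $\Spec A$ as a dense open set. Let $D$ be the sum of the prime divisors outside $\Spec A$. The rings $\Lambda(\cO(U))$ form the coherent sheaf $\mathcal L=F^*F_*\cO_{\overline S}$, where $F$ is the absolute Frobenius. It is locally free on the regular locus.

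Let $\cO$ be the local ring of a component of $D$, with uniformizer $\varpi$. The group $W(k)$ is generated by the forms $\lra u$ and $\lra{u\varpi}$ with $u\in\cO^*$. Hence $\delta(W(k))\subset\varpi^{-2}\Lambda(\cO)$. So the intersection in the lemma consists of global sections of the reflexive hull of $\mathcal L\otimes\cO(2D)$. These form a finite-dimensional $\F_2$-vector space.
\end{proof}

\subsection{Twisted coefficients}
Let $\uW$ be the unramified Witt sheaf on smooth $k$-schemes. We recall the following from \cite[Chapters 2, 3 and 5]{Morel}; everything is obtained by essentially smooth base change from $\F_2$. For $Y$ connected, $\uW(Y)\subset W(k(Y))$ is the intersection, over the points $y$ of codimension one, of the subrings generated by the $\lra u$ with $u\in\cO_{Y,y}^*$. Restriction to a smooth divisor sends $\lra u$ to $\lra{\bar u}$. Cohomology with coefficients in $\uW$ is represented by the ring spectrum $\bW\in\SH(k)$ obtained by inverting the algebraic Hopf map in Milnor--Witt $K$-theory. Its unit induces the projection $\GW(k)\to W(k)$. The Hopf map gives $\Gm\wedge\bW\simeq\bW$, and
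\begin{equation}\label{eq:Gm}
H^*(Y\times\Gm,\uW)=H^*(Y,\uW)\oplus H^*(Y,\uW)\cdot(1+\lra t).
\end{equation}

For $Y$ smooth over $k$, let $\Lambda_Y=F^*F_*\cO_Y$. This sheaf of $\Lambda(k)$-algebras is a vector bundle on $Y$. A rational section of a vector bundle is regular if it is regular in codimension one. So $\delta$ extends to a map of sheaves of rings $\uW_Y\to\Lambda_Y$. It commutes with pullback along dominant maps and along inclusions of smooth divisors. It therefore commutes with all pullbacks: factor a morphism through its graph and work locally.

For a virtual bundle $\xi$ of rank $e$ on $Y$, let $\uW_Y(\xi)$ be the sheaf associated with $U\mapsto[\Th_U\xi,\Sigma^e\bW]$. Since $\xi$ is locally trivial, this is an invertible $\uW_Y$-module, and the descent spectral sequence gives
\[
[\Th_Y\xi,\Sigma^{i+e}\bW]=H^i(Y,\uW_Y(\xi)).
\]
The same holds with supports. Put $\Lambda_Y(\xi)=\Lambda_Y\otimes_{\uW_Y}\uW_Y(\xi)$. This is again a vector bundle on $Y$. We have maps
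\[
\delta\colon H^i(Y,\uW_Y(\xi))\to H^i(Y,\Lambda_Y(\xi))
\]
which commute with pullback.

\subsection{Pushforward}
Let $X$ be smooth and projective of dimension $d$. The map $\pi_X$ of Section~\ref{ss:duality} induces a $W(k)$-linear map
\[
{\textstyle\int_X}\colon H^d(X,\uW_X(-T_X))\to W(k).
\]

\begin{pr}\label{pr:push}
There is a $\Lambda(k)$-linear map $\int^\Lambda_X\colon H^d(X,\Lambda_X(-T_X))\to\Lambda(k)$ such that $\delta\circ\int_X=\int_X^\Lambda\circ\,\delta$.
\end{pr}

\begin{proof}
\emph{Step 1: $Y=\PP^n$ with $n$ odd.} The module $\uW_Y(\cO(1))$ has transition functions $\lra{x_i/x_j}$, so its square is trivial. By the Euler sequence, $\uW_Y(-T_Y)\cong\uW_Y$.

Use the standard affine cover. Each intersection $U_\alpha$ of its members is a product of copies of $\Aone$ and $\Gm$. Let $M$ be the lattice of Laurent monomials of degree zero, and let $M_\alpha\subset M$ consist of those which are units on $U_\alpha$. By \eqref{eq:Gm} and homotopy invariance, $\uW$ has no higher cohomology on $U_\alpha$, and
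\[
\uW(U_\alpha)=W(k)\otimes_{\F_2}\F_2[M_\alpha/2],
\]
where $u\in M_\alpha$ corresponds to $\lra u$.

The ring $\Lambda(\cO(U_\alpha))$ is graded by $M$, with $u\otimes v$ in degree $uv$. The degree zero part of $\Lambda(\F_2[t])$ is $\F_2$, and that of $\Lambda(\F_2[t^{\pm1}])$ has basis $1$, $t\otimes t^{-1}$. So the degree zero part of $\Lambda(\cO(U_\alpha))$ is $\Lambda(k)\otimes\F_2[M_\alpha/2]$, where $u$ corresponds to $u\otimes u^{-1}$.

Let $C$ be the \v Cech complex with terms $\F_2[M_\alpha/2]$. We have shown that $H^n(Y,\uW)=W(k)\otimes H^n(C)$, and that $\delta$ maps this by $\delta\otimes1$ into a direct summand $\Lambda(k)\otimes H^n(C)$ of $H^n(Y,\Lambda_Y)$. Define $\int_Y^\Lambda$ by projecting to this summand and sending $x\otimes c$ to $x\cdot\delta(\int_Yc)$.

\emph{Step 2: the general case.} Choose a closed immersion $i\colon X\to Y=\PP^n$ of codimension $c$, with $n$ odd. Purity is compatible with \'etale localization on $Y$. So the sheaves of cohomology with supports in $X$ of $\uW_Y(-T_Y)$ are concentrated in degree $c$, and there is an isomorphism of $\uW_Y$-modules
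\[
i_*\uW_X(-T_X)\cong\cH^c_X(\uW_Y(-T_Y)).
\]
By Section~\ref{ss:duality}, $\int_X$ is the composite
\[
H^d(X,\uW_X(-T_X))\cong H^n_X(Y,\uW_Y(-T_Y))\to H^n(Y,\uW_Y(-T_Y))\xrightarrow{\int_Y}W(k).
\]
The local cohomology of the vector bundle $\Lambda_Y(-T_Y)$ is also concentrated in degree $c$. In view of Step 1, it suffices to show that the $\Lambda_Y$-linear map
\[
\gamma\colon\Lambda_Y\otimes_{\uW_Y}i_*\uW_X(-T_X)\to\cH_X^c(\Lambda_Y(-T_Y))
\]
induced by $\delta$ factors through the natural surjection of its source onto $i_*\Lambda_X(-T_X)$.

This is a Nisnevich-local assertion. So we may trivialize the twists and replace $(Y,X)$ by $(X\times\bA^c,X\times0)$, with coordinates $t_1,\dots,t_c$. Now $\uW_Y\to i_*\uW_X$ is surjective. The source of $\gamma$ is therefore a cyclic $\Lambda_Y$-module, and $i_*\Lambda_X$ is its quotient by the elements $t_j\otimes1$ and $1\otimes t_j$.

By \eqref{eq:Gm}, the module $\cH_X^c(\uW_Y)$ is generated by the \v Cech class of $\prod_j(1+\lra{t_j})$ for the cover of $Y-X$ by the sets $t_j\ne0$. So the image of $\gamma$ is generated by the class of $\prod_j(1+t_j\otimes t_j^{-1})$. We have
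\[
(t_j\otimes1)(1+t_j\otimes t_j^{-1})=t_j\otimes1+1\otimes t_j=(1\otimes t_j)(1+t_j\otimes t_j^{-1}).
\]
The middle expression has no pole along $t_j=0$. Hence $t_j\otimes1$ and $1\otimes t_j$ kill the class, and $\gamma$ factors as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:periodic} for $\operatorname{char}k=2$]
Let $w_m\in W(k)$ be the class of $a_m$, and put $\xi=-p_2^*T_X$. The evaluation map of the duality defines a class $\varepsilon\in H^d(X\times X,\uW(\xi))$. Since $p_2\circ(\varphi\times1)=p_2$, the pullback $\Psi=(\varphi\times1)^*$ acts on this group and on $H^d(X\times X,\Lambda(\xi))$. By \eqref{eq:coev} and Proposition~\ref{pr:push},
\[
w_m=\int_X\Delta^*\Psi^m\varepsilon,\qquad\delta(w_m)=\int_X^\Lambda\Delta^*\Psi^m\delta(\varepsilon).
\]
The $k$-vector space $H^d(X\times X,\Lambda(\xi))$ has finite dimension, and the maps $\Psi$, $\Delta^*$ and $\int_X^\Lambda$ are $k$-linear. By Cayley--Hamilton, the $\delta(w_m)$ satisfy a monic linear recurrence with coefficients in $k$.

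Choose $A$ as in Lemma~\ref{lm:poles} so large that $A$ contains these coefficients and $\Lambda(A)$ contains the initial terms. Then every $\delta(w_m)$ lies in $\Lambda(A)$, so the sequence takes finitely many values. A sequence which takes finitely many values and satisfies a monic linear recurrence is eventually periodic. Since $\delta$ is injective, $w_m$ is eventually periodic. Finally, $a_m-N_m\in I(k)$ is determined by $w_m$: it is $w_m$ minus its rank modulo $2$.
\end{proof}

\section{Rationality of the zeta function}\label{sec:rational}

\subsection{The denominator}

\begin{proof}[Proof of Theorem~\ref{ti:rational}(1)]
Work first over $k_0$. Let $N$ be an eventual period as in Theorem~\ref{ti:periodic}, and consider
\[
\Phi=(1-t^N)P(t)\sum_ma_mt^{m-1}.
\]
By Lemma~\ref{lm:characters}, all but finitely many coefficients of $\Phi$ are killed by every character. These coefficients are torsion by (Q1).

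Now write $a_m=N_m+(a_m-N_m)$. The series $P(t)\sum N_mt^{m-1}$ is a polynomial. By Theorem~\ref{ti:periodic}, all but finitely many coefficients of $(1-t^N)\sum(a_m-N_m)t^{m-1}$ lie in $I^4(k_0)$, and in characteristic $2$ they vanish. So almost all coefficients of $\Phi$ are torsion elements of $I^4(k_0)$, or zero in characteristic $2$. Their images in $\GW(k)$ are torsion elements of $I^4(k)$, and they vanish under \eqref{eq:star}.
\end{proof}

\subsection{Passing to an iterate}
Theorem~\ref{ti:rational}(2) follows from part (1), Lemma~\ref{lm:characters} and the next lemma. Note that characters of $\GW(k)$ restrict to characters of $\GW(k_0)$.

\begin{lm}\label{lm:iterate}
Let $(a_m)_{m\ge1}$ be a sequence in $\GW(k)$ satisfying a monic linear recurrence over $\Z$. Suppose that for every character $\rho$ there are integer matrices $A$ and $B$ with $\rho(a_m)=\tr A^m-\tr B^m$ for all $m$. Then $\sum_ma_{nm}t^{m-1}$ is dlog rational for some $n\ge1$.
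\end{lm}

\begin{proof}
The $a_m$ span a finitely generated group. So they lie in a subring
\[
G=\Z[\lra{u_1},\dots,\lra{u_s}]\subset\GW(k),\qquad s\ge1,
\]
which is finitely generated as a group. The characters have finitely many distinct restrictions $\rho_1,\dots,\rho_l$ to $G$. By (Q1), the common kernel of the $\rho_j$ is finite. Put
\[
e_j=\prod_{i=1}^s\bigl(1+\rho_j(\lra{u_i})\lra{u_i}\bigr).
\]
Then $\rho_j(e_j)=2^s$, and $\rho_{j'}(e_j)=0$ for $j'\ne j$.

Let $A_j$ and $B_j$ be the matrices for $\rho_j$. After replacing $(a_m)$ by a subsequence $(a_{n_0m})$, we may assume that they are all idempotent modulo $2^s$. An idempotent matrix over $\Z/2^s$ is diagonalizable, so
\[
\det(1-tA_j)=(1-t)^{\alpha_j}+2^s\,tH_j(t)\qquad\text{with }\alpha_j\ge0\text{ and }H_j\in\Z[t].
\]
Choose a companion matrix $\tilde A_j$ over $G$ with
\[
\det(1-t\tilde A_j)=(1-t)^{\alpha_j}+e_j\,tH_j(t).
\]
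For any square matrix $M$ over a commutative ring, the logarithmic derivative of $\det(1-tM)$ is $-\sum_m\tr(M^m)t^{m-1}$. Hence $\rho_j(\tr\tilde A_j^m)=\tr A_j^m$, and $\rho_{j'}(\tr\tilde A_j^m)=\alpha_j$ for $j'\ne j$. Define $\tilde B_j$ in the same way, and put
\[
b_m=a_m-\sum_j\bigl(\tr\tilde A_j^m-\tr\tilde B_j^m\bigr).
\]
Each $\rho_j(b_m)$ is independent of $m$, so $b_m$ takes finitely many values. It also satisfies a monic linear recurrence over $G$, so it is eventually periodic. Choose $n$ such that $b_{nm}=b$ is independent of $m\ge1$. Then
\[
\sum_ma_{nm}t^{m-1}=\frac b{1-t}-\sum_j\Bigl(\frac d{dt}\log\det(1-t\tilde A_j^n)-\frac d{dt}\log\det(1-t\tilde B_j^n)\Bigr),
\]
which is dlog rational.
\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorem~\ref{ti:chow}]
There are $i>j\ge1$ such that the graphs of $\varphi^i$ and $\varphi^j$ agree in $\CH^d(X\times X)/2$. We may enlarge $k_0$ so that this relation holds over $k_0$. Let $K$ be the perfect closure of $k_0$. Since the characteristic is not $2$, we have $\GW(K)=\GW(k_0)$. By (Q3), $I^n(K)$ is torsion-free for some $n\geq 1$.

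Let $\bI\in\SH(K)$ be the homotopy module formed by the powers of the fundamental ideal \cite{MorelI}. It is a commutative ring spectrum with $[\one,\Gm^{\wedge n}\wedge\bI]=I^n(K)$ and $[\one,\bI]=W(K)$. The algebraic Hopf map $\eta_{\rm alg}$ induces the inclusions $I^{n+1}\subset I^n$. By the Milnor conjecture there is a cofiber sequence
\[
\Gm\wedge\bI\xrightarrow{\eta_{\rm alg}}\bI\to\underline K^M_*/2.
\]
For $E=X_+$, duality and Bloch's formula give $[E,E\wedge\underline K^M_*/2]=\CH^d(X\times X)/2$, and the class of a morphism is its graph.

It follows that the $\bI$-linear endomorphism $f=\varphi^i-\varphi^j$ of $E\wedge\bI$ factors through $\eta_{\rm alg}\colon\Gm\wedge E\wedge\bI\to E\wedge\bI$. So $f^n\varphi^m$ factors through $\eta_{\rm alg}^n$ for every $m\ge0$. Its trace in $W(K)$ therefore lies in $I^n(K)$.

Consequently, almost all coefficients of $(1-t^{i-j})^nP(t)\dz_{X,\varphi}$ have Witt class in $I^n(K)$. By Lemma~\ref{lm:characters}, almost all of them are also killed by every character. These are torsion elements of $I^n(K)$, so they vanish. This proves rationality, and Lemma~\ref{lm:iterate} gives the second assertion.
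\end{proof}

\section{The functional equation}\label{sec:functional}

Let $k=\F_q$. If $q$ is even, then $\GW(k)=\Z$ and Theorem~\ref{ti:functional} is the classical functional equation. So assume that $q$ is odd, and put $G=\GW(k)[1/p]$. Since $I^2(k)=0$, Proposition~\ref{pr:detect} shows that $r$ embeds $G$ in $\Pi(k)$.

By \defi{rational functions} over $G$ we mean the localization of $G[t^{\pm1}]$ at the polynomials whose highest and lowest coefficients are units. This ring embeds in $G((t))$ and in $G((t^{-1}))$, and $t\mapsto1/(q_\epsilon^dt)$ is an automorphism of it. By Poincar\'e duality, the eigenvalues $\lambda$ defining $P$ are permuted by $\lambda\mapsto q^d/\lambda$. They are algebraic integers, so the leading coefficient of $P$ is a unit in $\Z[1/p]$. Hence $Z(t)$ is a rational function in this sense, by Theorem~\ref{ti:rational}.

\subsection{Frobenius on the \'etale stable category}
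Frobenius is a natural endomorphism of the identity functor of smooth $k$-schemes, compatible with products. The category $\SH^{S^1}_{\et}(k)^\wedge_2$ is a symmetric monoidal localization of the category of presheaves of spectra on smooth $k$-schemes. So Frobenius extends to a symmetric monoidal natural endomorphism of its identity functor.

By Theorem~\ref{tm:rigidity}, we obtain natural maps $\Fr_E\colon E\to E$ for $E\in\cD(k)$. They are compatible with tensor products, and on $r(Y_+)$ they are induced by the Frobenius of $Y$. As for any monoidal natural transformation, $\Fr_E$ is invertible when $E$ is dualizable, and $\Fr_{E^\vee}$ is the dual of $\Fr_E^{-1}$.

For $E$ dualizable and $m\in\Z$, let $L_m(E)\in\Pi(k)$ be the image of the trace of $\Fr_E^m$. Then $L_m$ is multiplicative, it is additive in cofiber sequences, and
\[
L_m(E^\vee)=L_{-m}(E).
\]

\begin{lm}\label{lm:thom}
Let $U$ be a smooth $k$-variety and $\xi$ a virtual bundle of rank $e$ on $U$. Then $r(\Th_U\xi)$ is dualizable, and for $m\ge1$,
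\[
L_m(r\Th_U\xi)=(\lra{-1}q_\epsilon^m)^e\,L_m(rU_+).
\]
\end{lm}

\begin{proof}
The object $U_+$ is dualizable after inverting $p$ \cite[Corollary B.2]{Riou}, and $p$ is invertible in $\cD(k)$. So $rU_+$ is dualizable. The trace of the $m$th power of Frobenius on $\PP^1_+$ is $1+\lra{-1}q_\epsilon^m$ \cite[Example 8.4]{BHSVW}. So $L_m$ takes the value $\lra{-1}q_\epsilon^m$ on the realization of the pointed projective line. This proves the lemma when $\xi$ is trivial. The general case follows from the Mayer--Vietoris cofiber sequence, by induction on the number of open sets in a trivializing cover.
\end{proof}

\subsection{Proof of Theorem~\ref{ti:functional}}
Write $L_m=L_m(rX_+)$. Then $L_m=a_m$ for $m\ge1$, and $L_0=\chi(X)$. The dual of $X_+$ is $\Th_X(-T_X)$, so Lemma~\ref{lm:thom} gives
\begin{equation}\label{eq:negative}
L_{-m}=\lra{-1}^d\,q_\epsilon^{-dm}\,a_m\qquad(m\ge1).
\end{equation}
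In particular, $L_m\in G$ for all $m\in\Z$.

We claim that the two-sided sequence $(L_m)_{m\in\Z}$ satisfies a single recurrence. Use the decomposition \eqref{eq:split}. The $\Z_2$-component of $L_m$ is $\sum_\lambda n_\lambda\lambda^m$ for every $m\in\Z$; for $m<0$ this follows from \eqref{eq:negative} and Poincar\'e duality. Frobenius is a unit in the finite ring $B/32B$ of Proposition~\ref{pr:finite}, taken with $S=\Spec k$. If $N$ is its order, then the $\Fil^1$-component of $L_m$ has period $N$ on all of $\Z$. So $Q=(1-t^N)P(t)$ satisfies
\[
Q(t)\sum_{m\in\Z}L_mt^m=0.
\]

It follows that $Q\sum_{m\ge1}L_mt^m$ and $-Q\sum_{m\le0}L_mt^m$ are the same Laurent polynomial. Hence the expansion of the rational function $Z(t)$ in $G((t^{-1}))$ is $-\sum_{m\le0}L_mt^m$. By \eqref{eq:negative}, this is
\[
-\chi(X)-\lra{-1}^d\sum_{m\ge1}a_m\,(q_\epsilon^dt)^{-m},
\]
which is the expansion of $-\chi(X)-\lra{-1}^dZ(1/(q_\epsilon^dt))$. \qed

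\section{Examples}\label{sec:examples}

\begin{ex}[Torsion points of abelian varieties]
Let $X$ be an abelian variety of dimension $g$ over a number field $k$, and let $\varphi$ be multiplication by $n\ge2$. By \eqref{eq:hoyois},
\[
a_m=\lra{1-n^m}^g\cdot\tau_m,
\]
where $\tau_m$ is the trace form of the \'etale algebra of functions on $X[n^m-1]$. Taken together, these algebras are ramified at infinitely many primes. Nevertheless, by Theorem~\ref{ti:rational} the forms $a_m$ satisfy a linear recurrence with integer coefficients in $\GW(k)$. If $k$ is totally imaginary, then $I^3(k)=0$, and Theorem~\ref{ti:periodic} says that the Witt classes of $a_m-(n^m-1)^{2g}$ are eventually periodic.
\end{ex}

\begin{ex}[Projective spaces]
For $X=\PP^d$ over $\F_q$, \cite[Example 8.4]{BHSVW} gives
\[
Z(t)=\sum_{i=0}^d\lra{-1}^i\frac{q_\epsilon^it}{1-q_\epsilon^it}.
\]
The $i$th term of $Z(t)$ and the $(d-i)$th term of $\lra{-1}^dZ(1/(q_\epsilon^dt))$ add up to $-\lra{-1}^i$. Summing over $i$ gives $-\chi(\PP^d)$, as Theorem~\ref{ti:functional} requires, for both parities of $d$.
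\end{ex}

\begin{ex}[A quadratic point]
Let $q$ be odd, let $u\in\F_q^*$ be a non-square, and let $X=\Spec\F_{q^2}$. By \eqref{eq:hoyois}, $Z(t)=(1+\lra u)\,t^2/(1-t^2)$. Hence
\[
Z(t)+Z(1/t)=-(1+\lra u)=-\chi(X).
\]
The constant term of the functional equation thus carries torsion information which the classical equation does not see.
\end{ex}

\end{document}
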